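\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\x}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\ph}{\widehat{p}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\norm}[1]{\lVert #1\rVert_{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{An Elementary Proof of the Oracle Inequality\\
for Interaction Neighborhood Estimation in Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the $L_\infty$ oracle inequality of Lerasle and Takahashi for the selection of a neighborhood in a partially observed random field. Its original proof relies on Talagrand's inequality, chaining and entropy bounds. We give a one-page proof whose only tool is Hoeffding's inequality for a binomial variable. It lowers the threshold on the penalty constant from $400$ to $1/\sqrt2$.

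We also show that this threshold is optimal, and that the original statement needs a precision when the collection of candidate neighborhoods depends on the sample.
\end{abstract}

\section{Introduction}

Binary random fields are a common description of large interacting systems, such as populations of neurons \cite{SBSB}. Usually only some of the sites are recorded. From independent copies of this partial record, one wants to learn how the spin at a site $i$ depends on the other spins. Lerasle and Takahashi \cite{LT11} distinguish two forms of this question.

\medskip
\noindent{\bf Interaction neighborhood identification problem (INI):}
find the observed sites on which the conditional law of the spin at $i$ depends.

\medskip
\noindent{\bf Oracle neighborhood problem (ON):}
find a set of observed sites for which the empirical conditional probabilities estimate this law with nearly the best balance between bias and variance.

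\medskip
The INI problem is studied in \cite{BMS,CT06,GOT,LC}, among others. The ON problem is the subject of the main theorem of \cite{LT11}, Theorem 3.2 there, which is an oracle inequality in $L_\infty$-risk for a penalized selection rule. (Numbering and comparisons refer to the arXiv version of \cite{LT11}.) Almost all of its proof is spent on the variance term. An empirical conditional probability is treated as a ratio of two empirical means, and the resulting weighted empirical process is controlled by concentration and chaining.

Our first goal is to prove the theorem without empirical processes. We condition on the neighboring spins, which fixes the denominators and makes the numerators binomial. This device is classical for histogram rules \cite{DGL} and was used for random fields in \cite{CT06}. We then bound the probability of a large error at each neighboring configuration by a multiple of the number of times it was observed. These numbers add up to $n$, and this gives exactly the logarithm required by the penalty of \cite{LT11}.

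Our second goal is to check that nothing is lost. The constant $1/\sqrt2$ given by this argument cannot be lowered. The theorem in \cite{LT11} is also stated for a ``possibly random'' collection of candidates. We show that it is false if the collection may depend arbitrarily on the sample, and we prove it under a condition covering deterministic, independent and suitably counted data-dependent collections.

Section \ref{sec:not} fixes the notation and Section \ref{sec:res} states the results. Section \ref{sec:ising} gives two counterexamples in an Ising model, and Section \ref{sec:disc} compares our argument with earlier ones. The complete proof of the oracle inequality is in Sections \ref{sec:pvar} and \ref{sec:psel}. Binomial estimates are gathered in Section \ref{sec:app}.

\section{Notations and Main Assumptions}\label{sec:not}

The setting is that of \cite{LT11}. The set of sites $G$ is finite or countable, $A=\{-1,1\}$, and $\x(V)=A^V$ for $V\subset G$. The restriction of $x\in\x(G)$ to $V$ is written $x(V)$. The sample $X_{1:n}=(X_1,\dots,X_n)$ is i.i.d.\ with law $P$ on $\x(G)$, and $\Ph$ is its empirical measure. As in the original proof, $n\ge2$. We also write $P$ for the probability of events concerning the sample.

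A site $i$ is fixed throughout. For $Q\in\{P,\Ph\}$ and a finite $V\subset G$, put
\[
Q_{i|V}(x)=Q\big(x(i)\,\big|\,x(V\setminus\{i\})\big),
\]
with the value $1/2$ if $Q(x(V\setminus\{i\}))=0$. The target $P_{i|G}$ is a regular version of the conditional probability of $x(i)$ given all the other spins. With $\norm{f}=\sup_{x\in\x(G)}|f(x)|$, the \emph{risk} of $\Ph_{i|V}$ is $\norm{\Ph_{i|V}-P_{i|G}}$. It is at most the sum of the \emph{variance term} $\norm{\Ph_{i|V}-P_{i|V}}$ and the \emph{bias term} $\norm{P_{i|G}-P_{i|V}}$. Finally, let
\[
\ph_-^V=n^{-1}\vee\min_{x\in\x(G)}\Ph\big(x(V\setminus\{i\})\big).
\]
The only assumption on $P$ is the one made in \cite{LT11}.

\medskip
\noindent{\bf H1:} {\it There is $\kappa_{\min}>0$ such that every finite $V\subset G$ satisfies}
\[
\kappa_{\min}\norm{P_{i|G}-P_{i|V}}\le\norm{P_{i|G}}-\norm{P_{i|V}}.
\]

The candidates form a nonempty, possibly random, collection $\G_n$ of finite subsets of $G$. Its size is measured by a number $N_n$ in the following sense.

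\medskip
\noindent{\bf HC:} {\it There is a collection $\Hc_n$ of finite subsets of $G$, deterministic or independent of $X_{1:n}$, such that $\G_n\subset\Hc_n$ and $|\Hc_n|\le N_n$ almost surely.}

\medskip
If $\G_n$ is itself deterministic or independent of the sample, take $\Hc_n=\G_n$. Then {\bf HC} is just the hypothesis $|\G_n|\le N_n$ of \cite{LT11}.

\section{General results}\label{sec:res}

\subsection{Control of the variance term}

The following bound is the whole probabilistic content of the oracle inequality. It does not require {\bf H1}.

\begin{theorem}\label{th:var}
For every probability measure $P$ on $\x(G)$, every finite $V\subset G$ and every $t\ge1/2$,
\begin{equation}\label{eq:var}
P\left(\norm{\Ph_{i|V}-P_{i|V}}>\frac{t}{\sqrt{n\ph_-^V}}\right)\le n\,e^{-2t^2}.
\end{equation}
\end{theorem}

\noindent{\bf Remark:}
\begin{itemize}
\item Taking $t=\sqrt{\ln(\delta n)/2}$ gives the empirical bound in Theorem 3.1 of \cite{LT11}, with $c_2=1/\sqrt2$ in place of $400$.
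\end{itemize}

\subsection{Model Selection}

From now on $c_2=1/\sqrt2$. Given $C>0$ and $\delta>1$, the rule of \cite{LT11} selects
\begin{equation}\label{eq:rule}
\Gh\in\operatorname*{arg\,min}_{V\in\G_n}\Big\{-\norm{\Ph_{i|V}}+C\,\pen(V)\Big\},
\qquad\text{where}\quad
\pen(V)\ge\sqrt{\frac{\ln(\delta nN_n)}{n\ph_-^V}}.
\end{equation}
The penalty may depend on the sample, and ties may be broken in any way.

\begin{theorem}[Oracle inequality of Lerasle and Takahashi]\label{th:main}
Assume {\bf H1} and {\bf HC}. Let $C>c_2$ and $\delta>1$, and put
\[
K=(C+c_2)\max\left(\frac1{\kappa_{\min}},\frac{c_2}{C-c_2}\right).
\]
With probability at least $1-1/\delta$, the set $\Gh$ given by \eqref{eq:rule} satisfies
\begin{equation}\label{eq:oracle}
\norm{\Ph_{i|\Gh}-P_{i|G}}\le K\min_{V\in\G_n}\Big\{\norm{P_{i|G}-P_{i|V}}+\pen(V)\Big\}.
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
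\item The rule, the penalty, the confidence level and the form of the bound are those of Theorem 3.2 in \cite{LT11}. The range of admissible $C$ is larger.
\item Some condition such as {\bf HC} is necessary, by Proposition \ref{prop:ex}(1). The original proof needs one too, since it takes a union bound over $\G_n$ of an estimate valid for each fixed $V$.
\item Data-driven screening is allowed. If a first step keeps at most $s$ observed sites and $\G_n$ consists of the subsets of these, take for $\Hc_n$ all sets of at most $s$ observed sites. Then $N_n$ counts the sets that could have been kept. For the screening procedure of \cite[Section 4.2]{LT11}, this is in general larger than the value $n^\kappa$ used there.
\end{itemize}

\section{Ising Models}\label{sec:ising}

Ising models are the main examples of fields satisfying {\bf H1} in \cite{LT11}. The one with zero potential already shows the limits of Theorem \ref{th:main}. In this section $G=\{0,1,2,\dots\}$, $i=0$, and the spins are independent and uniform on $A$. Thus $P_{i|V}=P_{i|G}=1/2$, all bias terms vanish, and {\bf H1} holds with $\kappa_{\min}=1$.

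\begin{proposition}\label{prop:ex}
Fix any $K>0$ and $\delta>1$, and take the smallest penalty allowed in \eqref{eq:rule}.
\begin{enumerate}
\item[(1)] There are sample-dependent collections with $|\G_n|=N_n=1$ for which, whatever $C$, the probability of \eqref{eq:oracle} tends to $0$ as $n\to\infty$.
\item[(2)] If $0<C<1/\sqrt2$, there are deterministic collections with $|\G_n|=N_n=2$ for which the probability of \eqref{eq:oracle} tends to $0$ along a sequence of sample sizes.
\end{enumerate}
\end{proposition}

\noindent{\bf Remarks:}
\begin{itemize}
\item The example in (2) also shows that the empirical variance bound of \cite{LT11} fails for every absolute constant below $1/\sqrt2$. So Theorem \ref{th:main} covers the range $C>c_2$ of \cite{LT11}, whichever valid constant is meant by $c_2$ there. Part (2) is a minimal penalty statement in the spirit of \cite{BM07}.
\item The convention $n\ge2$ cannot be dropped either. If $n=N_n=1$ and $\G_n=\{\{i\}\}$, then \eqref{eq:oracle} reads $1/2\le K\sqrt{\ln\delta}$, which is false for $\delta$ near $1$.
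\end{itemize}

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{th:main} has a probabilistic step and a deterministic step. The deterministic one is due to Lerasle and Takahashi, and we only rearrange it. For the probabilistic one, \cite{LT11} uses a perturbation lemma for ratios, a truncation of rare configurations, Bousquet's form of Talagrand's inequality \cite{Bo02}, a chaining bound, a packing estimate for weighted indicators, and an implicit inequality for the expected supremum. Section \ref{sec:pvar} replaces all of these. The later paper \cite{LT16} studies a different rule in $L_2$-risk, and also works with ratios of empirical means.

Other bounds normalized by observed counts are known. In the i.i.d.\ setting, the closest we know of is Proposition 3.1 of Leonardi and Carvalho \cite{LC}. It concerns one neighboring configuration at a time. Following \cite{GL11}, it is proved with an exponential martingale and a geometric slicing of the possible counts, at the cost of a logarithmic prefactor. Belloni and Oliveira \cite{BO} obtain $L_\infty$ oracle inequalities for context trees from self-normalized martingale inequalities. Martingales are natural for a time series, where the counts cannot be fixed without affecting the responses. With independent replicates the counts can be fixed, so neither martingales nor slicing are needed.

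We claim no novelty for the conditioning itself, or for combining it with Hoeffding's inequality \cite{Ho63}. Both are standard in the analysis of histogram rules \cite{DGL}, and Csisz\'ar and Talata \cite[proof of Lemma 3.2]{CT06} use the conditional independence of spins sharing a neighboring configuration. The point of this note is that these tools, with a union bound weighted by the counts, give the entire oracle inequality with its optimal threshold.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:var}}\label{sec:pvar}

Let $W=V\setminus\{i\}$. For $w\in\x(W)$, let $m_w$ be the number of $k\le n$ with $X_k(W)=w$, so that $\sum_wm_w=n$. Let $\theta_w$ and $\thh_w$ be the values of $P_{i|V}(x)$ and $\Ph_{i|V}(x)$ when $x(W)=w$ and $x(i)=1$. For $x(i)=-1$ the values are $1-\theta_w$ and $1-\thh_w$. Hence
\[
\norm{\Ph_{i|V}-P_{i|V}}=\max_w|\thh_w-\theta_w|,
\qquad
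n\ph_-^V=\min_w\,(1\vee m_w),
\]
and the event in \eqref{eq:var} is contained in the union of the events
\[
E_w=\Big\{\sqrt{1\vee m_w}\;|\thh_w-\theta_w|>t\Big\}.
\]

Let $P'$ denote probability conditional on $X_1(W),\dots,X_n(W)$. Under $P'$ the counts are constants. Since the pairs $(X_k(W),X_k(i))$ are i.i.d., the spins $X_k(i)$ are independent under $P'$, and $X_k(i)=1$ with probability $\theta_{X_k(W)}$. So $m_w\thh_w$ is binomial with parameters $m_w$ and $\theta_w$. If $m_w\ge1$, Hoeffding's inequality (Lemma \ref{lem:hoef}) bounds each of the two tails forming $E_w$ by $e^{-2t^2}$. It follows that
\[
P'(E_w)\le m_w\,e^{-2t^2}\qquad\text{for every }w.
\]
Indeed:
\begin{itemize}
\item if $m_w\ge2$, we add the two tails;
\item if $m_w=1$, at most one tail can occur, because $t\ge1/2$ and $\thh_w$ lies in $[0,1]$;
\item if $m_w=0$, neither can occur, because $t\ge1/2$ and $\thh_w=1/2$.
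\end{itemize}
Summing over $w$ gives $P'(\bigcup_wE_w)\le ne^{-2t^2}$. Taking expectations gives \eqref{eq:var}.\qed

\subsection{Proof of Theorem \ref{th:main}}\label{sec:psel}

Let $t=c_2\sqrt{\ln(\delta nN_n)}$. Then $t\ge\sqrt{(\ln2)/2}>1/2$ and $ne^{-2t^2}=1/(\delta N_n)$. Apply Theorem \ref{th:var} to each $V\in\Hc_n$, conditionally on $\Hc_n$ if it is random. By a union bound, with probability at least $1-1/\delta$,
\begin{equation}\label{eq:good}
\norm{\Ph_{i|V}-P_{i|V}}\le c_2\,\pen(V)\qquad\text{for all }V\in\G_n.
\end{equation}
We work on this event and argue as in \cite{LT11}. Put
\[
B(V)=\norm{P_{i|G}-P_{i|V}},\qquad
D(V)=\norm{P_{i|G}}-\norm{\Ph_{i|V}}+C\,\pen(V).
\]
The set $\Gh$ minimizes $D$ over $\G_n$. The difference $\norm{P_{i|G}}-\norm{P_{i|V}}$ is at least $\kappa_{\min}B(V)$ by {\bf H1}, and at most $B(V)$ by the triangle inequality. By \eqref{eq:good}, replacing $P_{i|V}$ with $\Ph_{i|V}$ changes it by at most $c_2\,\pen(V)$. So, for all $V\in\G_n$,
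\[
\kappa_{\min}B(V)+(C-c_2)\,\pen(V)\;\le\;D(V)\;\le\;B(V)+(C+c_2)\,\pen(V).
\]
Let $L=\max(1/\kappa_{\min},\,c_2/(C-c_2))$. Since $C+c_2>1$, we get for every $V\in\G_n$
\begin{align*}
\norm{\Ph_{i|\Gh}-P_{i|G}}
&\le B(\Gh)+c_2\,\pen(\Gh)\\
&\le L\,D(\Gh)\le L\,D(V)\le L\,(C+c_2)\big(B(V)+\pen(V)\big).
\end{align*}
This is \eqref{eq:oracle}.\qed

\subsection{Proof of Proposition \ref{prop:ex}}

This subsection plays no role in the proof of the oracle inequality.

\medskip
\noindent(1) Let $J$ be the first site $j\ge1$ such that $X_k(j)=X_k(0)$ for all $k\le n$. Each site has this property with probability $2^{-n}$, independently of the others, so $J$ is almost surely finite. Take $V=\{0,J\}$ and $\G_n=\{V\}$. Then $\Ph_{i|V}$ takes the value $1$, so the risk is $1/2$. On the other hand, $\ph_-^V\to1/2$ in probability by the law of large numbers for the $X_k(0)$. Hence the right side of \eqref{eq:oracle} tends to $0$ in probability.

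\medskip
\noindent(2) Fix $c$ with $C<c<1/\sqrt2$. Let $n=d^32^d$, where $d$ is an integer tending to infinity, and take
\[
V_0=\{0\},\qquad V_1=\{0,1,\dots,d\},\qquad\G_n=\{V_0,V_1\}.
\]
Put $u=\sqrt{(\ln n)/d^3}$, so that $u\sim\sqrt{\ln2}/d$. We use the notation of Section \ref{sec:pvar} for $V=V_1$.

Each of the $2^d$ counts $m_w$ is binomial with mean $d^3$. By \eqref{eq:chernoff} with $\epsilon=d^{-1/2}$, they all lie between $(1-\epsilon)d^3$ and $(1+\epsilon)d^3$, except with probability at most $2^{d+1}e^{-d^2/3}\to0$. Condition on values of $X_1(W),\dots,X_n(W)$ with this property. The estimates below are uniform in these values and in $w$. In particular $\pen(V_1)=(1+o(1))u$.

Apply \eqref{eq:types} with $m=m_w$ and $k=\lceil m_w(1/2+cu)\rceil$. Here $k/m-1/2=(1+o(1))cu$ and $m+1=n^{o(1)}$, so
\[
P'\big(\thh_w\ge1/2+cu\big)\ge\frac{e^{-(2+o(1))m_wc^2u^2}}{m_w+1}=n^{-2c^2+o(1)}.
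\]
These $2^d=n^{1-o(1)}$ events are independent under $P'$. The probability that none occurs is therefore at most $\exp(-n^{1-2c^2+o(1)})$, which tends to $0$.

Consequently, with probability tending to $1$, we have $\norm{\Ph_{i|V_1}}\ge1/2+cu$, and the criterion in \eqref{eq:rule} at $V_1$ is at most $-1/2-(c-C-o(1))u$. At $V_0$ the criterion is at least $-\norm{\Ph_{i|V_0}}$, which is $-1/2-O_P(n^{-1/2})$ by Chebyshev's inequality. Since $n^{-1/2}=o(u)$, with probability tending to $1$ the rule selects $V_1$ and the risk is at least $cu$. But the right side of \eqref{eq:oracle} is at most $K\,\pen(V_0)=K\sqrt{\ln(2\delta n)/n}=o(u)$.\qed

\section{Appendix}\label{sec:app}

In this appendix $S$ is binomial with parameters $m\ge1$ and $\theta\in[0,1]$. The next lemma is the only outside result used for Theorems \ref{th:var} and \ref{th:main}. We include its usual proof.

\begin{lemma}[Hoeffding \cite{Ho63}]\label{lem:hoef}
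For $t>0$, each of the events $S-m\theta>t\sqrt m$ and $S-m\theta<-t\sqrt m$ has probability at most $e^{-2t^2}$.
\end{lemma}

\begin{proof}
Let $\psi(\lambda)=\ln(1-\theta+\theta e^\lambda)-\lambda\theta$. Then $\psi(0)=\psi'(0)=0$ and $\psi''=q(1-q)\le1/4$, where $q=\theta e^\lambda/(1-\theta+\theta e^\lambda)$. Hence $\psi(\lambda)\le\lambda^2/8$. Markov's inequality with $\lambda=4t/\sqrt m$ bounds the first probability by $e^{m\psi(\lambda)-\lambda t\sqrt m}\le e^{-2t^2}$. For the second, replace $S$ by $m-S$.
\end{proof}

Two more textbook estimates are used, only for Proposition \ref{prop:ex}(2). The first is Chernoff's bound \cite[Corollary 4.6]{MU}: for $\theta>0$ and $0<\epsilon<1$,
\begin{equation}\label{eq:chernoff}
P\big(|S-m\theta|\ge\epsilon m\theta\big)\le2e^{-\epsilon^2m\theta/3}.
\end{equation}
The second is the lower bound of the method of types \cite[Theorem 11.1.4]{CoT}: if $\theta=1/2$, $0<k<m$ is an integer and $s=k/m-1/2$, then
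\begin{equation}\label{eq:types}
P(S=k)\ge\frac{e^{-mI(s)}}{m+1},\qquad
I(s)=\big(\tfrac12+s\big)\ln(1+2s)+\big(\tfrac12-s\big)\ln(1-2s).
\end{equation}
Note that $I(s)\sim2s^2$ as $s\to0$.

\end{document}
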